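# Diffusive geodesics in the upper tail of exponential last passage percolation: a short proof by reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Ganguly proved that the geodesic in exponential last passage percolation, conditioned on an upper tail large deviation, has transversal fluctuation exponent 1/2. Their proof uses random matrix theory and eigenvalue rigidity. We give a short, self-contained proof using one change of variables, Stirling's formula, and the inequalities of Chebyshev and Harris. It also shows that the maximal fluctuation is tight on the scale $\sqrt n$, with a Gaussian tail bound.

## 1. Introduction

Put independent $\mathrm{Exp}(1)$ weights on the vertices of $\mathbb Z^2$. Let $T_{k,l}$ be the largest total weight of an up-right path from $(1,1)$ to $(k,l)$. Let $\Gamma(0),\dots,\Gamma(2n-2)$ be the vertices of the geodesic, the almost surely unique path attaining $T_{n,n}$. Write $X_t$ for the first coordinate of $\Gamma(t)$ minus the second. Fix $\delta>0$ and set
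$$D_n=\max_t|X_t|,\qquad x=(4+\delta)n,\qquad \mathcal U=\{T_{n,n}\ge x\}.$$

**Theorem.** *For every $\delta>0$ there are $C,c>0$ such that the following hold for all large $n$. For all integers $0\le s<t\le n-1$ and $d$,*
$$\mathbb P(X_t-X_s=d\mid\mathcal U)\le \frac{C}{\sqrt{t-s}}\,e^{-cd^2/(t-s)}.\tag{1}$$
*For all $h>0$,*
$$\mathbb P(D_n\le h\sqrt n\mid\mathcal U)\le Ch,\qquad \mathbb P(D_n\ge h\sqrt n\mid\mathcal U)\le Ce^{-ch^2}.\tag{2}$$

Taking $h=n^{\xi-1/2}$ shows that $\mathbb P(D_n\ge n^\xi\mid\mathcal U)$ tends to $1$ for $\xi<1/2$ and to $0$ for $\xi>1/2$. So for every $\delta>0$ the transversal fluctuation exponent exists and equals $1/2$. This is the main theorem of Basu and Ganguly [4, Theorem 1]. Their two quantitative statements [4, Theorems 2 and 3] also follow from (2).

### Previous results

The exponential rate of $\mathbb P(\mathcal U)$ is due to Seppäläinen [12] and Johansson [10]. For the Poissonian model, Deuschel and Zeitouni [5] proved that the conditioned fluctuation is $o(n)$.

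Basu and Ganguly [4] proved that, given $\mathcal U$, the ratio $D_n/\sqrt n$ is bounded away from zero in probability and is at most $(\log n)^{C\log\log n}$ with high probability. They expected it to be tight. Theirs is the only earlier proof of the exponent for this model that I know. It uses:

- the identity in law between $T_{k,l}$ and the largest eigenvalue of a Wishart matrix;
- concentration, convergence rate and rigidity theorems for the spectrum;
- Lyons's domination theorem for determinantal processes;
- a second order expansion of Marchenko–Pastur integrals.

Later, Ganguly, Hegde and Zhang [8] proved a Brownian bridge limit for the analogous problem in the directed landscape, using line ensembles. Baik, Cordaro and Tripathi [1] and Baik and Tripathi [2] found conditional fluctuations of the passage times in the present model, by steepest descent on multi-point formulas.

### What is new

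The proof below uses none of these tools and quotes no theorem about last passage percolation. As far as I know, the bound (1) and the tightness of $D_n/\sqrt n$ are also new for this model.

As in [4], we cut the geodesic into pieces and compare tail estimates that have the correct polynomial prefactors. The difficulty lies in those prefactors. We obtain them by adding boundary weights and rotating the array of passage times by $180^\circ$. This turns the exponentially tilted model into a model with independent weights and heavy boundaries. There an optimal path begins with a long run along an axis. The weight of that run is a Gamma variable, so each axis supplies a factor $n^{-1/2}$.

The reversal has known antecedents. Its stationary case is the Burke property of Balázs, Cator and Seppäläinen [3]. Identity (4) below with $F=1$ is due to Rains [11]. Emrah, Janjigian and Seppäläinen [6] proved that identity probabilistically and used it for upper tail bounds without prefactors. The invariance of $H$ and $V$ in Lemma 1 is a form of queueing duality; compare [7, Section 4]. The guiding picture, that an upper tail deviation is a time-reversed shock, comes from the work of Jensen and Varadhan; see [13].

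### Conventions and standard facts

Constants $C,c>0$ depend only on $\delta$ and may change from line to line. $\mathrm{Exp}(p)$ has rate $p$. We use two standard facts.

**Harris's inequality** [9]. If $\alpha,\beta$ are bounded measurable functions of finitely many independent real random variables, and both are nonincreasing in each variable, then $\mathbb E[\alpha\beta]\ge\mathbb E\alpha\,\mathbb E\beta$.

**Gamma densities** (from Stirling's formula). Let $0<p\le1$. The density of a sum of $r$ independent $\mathrm{Exp}(p)$ variables is at most $1/\sqrt r$. For fixed $p,K$ and large $r$, it is at least $c_{p,K}/\sqrt r$ at every point within $K\sqrt r$ of the mean $r/p$.

## 2. Reversal

Fix $k,l\ge1$ and put $N=k+l$. In the rectangle $\{0,\dots,k\}\times\{0,\dots,l\}$, give the origin weight $0$ and every other vertex $v$ a weight $\omega_v>0$. For $i,j\ge1$, call the vertices $(i,0)$, $(0,j)$ and $(i,j)$ *bottom*, *left* and *bulk* vertices. Let $A$, $B$ and $W$ be the sums of the bottom, left and bulk weights, respectively.

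Let $g(v)$ be the largest weight of an up-right path from the origin to $v$, and let $G=g(k,l)$. Let $H$ and $V$ be the largest weights of paths from the origin to $(k,l)$ whose first step is horizontal and vertical, respectively. Then $H$ does not involve the left weights, $V$ does not involve the bottom weights, and
$$G=\max(H,V),\qquad T_{k,l}\le\min(H,V).\tag{3}$$

For $a,b\ge0$, let $M_{a,b}$ be the measure on weight configurations with Lebesgue density $e^{-aA-bB-W}$. If $a,b>0$, then $P_{a,b}=a^kb^lM_{a,b}$ is a probability measure, with expectation $E_{a,b}$. Under it the weights are independent exponentials, of rate $a$ on the bottom, $b$ on the left and $1$ in the bulk.

**Lemma 1.** *There is an involution $\omega\mapsto\hat\omega$ of the weight configurations such that, with hats denoting quantities computed from $\hat\omega$,*
$$\hat A=G-B,\qquad \hat B=G-A,\qquad \hat G=G,\qquad \hat H=H,\qquad \hat V=V.$$
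*For all $a,b\in[0,1]$ and all measurable $F\ge0$,*
$$\int F(\hat\omega)\,e^{(a+b-1)G}\,dM_{a,b}=\int F(\omega)\,dM_{1-b,\,1-a}.\tag{4}$$

*Proof.* **The map.** We have $g(v)=\omega_v+\max\{g(v-e_1),g(v-e_2)\}$, omitting terms outside the rectangle. So $\omega\mapsto g$ is a bijection onto the set of functions that vanish at the origin and increase strictly in each coordinate. It preserves Lebesgue measure, because $g(v)$ is $\omega_v$ plus a function of earlier weights. The map
$$\hat g(v)=G-g\big((k,l)-v\big)$$
is a linear involution that preserves this set, so it too preserves Lebesgue measure. Let $\hat\omega$ be the weights corresponding to $\hat g$. The formulas for $\hat A$, $\hat B$ and $\hat G$ are immediate.

**The density.** For a bulk vertex $v$ put $v^*=(k+1,l+1)-v$. Then
$$\hat\omega_{v^*}=\min\{g(v-e_1),g(v-e_2)\}-g(v-e_1-e_2),$$
and hence
$$\omega_v-\hat\omega_{v^*}=g(v)-g(v-e_1)-g(v-e_2)+g(v-e_1-e_2).$$
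The sum over $v$ telescopes to $W-\hat W=G-A-B$. Therefore
$$aA+bB+W-(a+b-1)G=(1-b)\hat A+(1-a)\hat B+\hat W,$$
which proves (4).

**Invariance of $H$ and $V$.** For bulk $v$ put $\Delta_v=g(v-e_1)-g(v-e_2)$, with positive and negative parts $\Delta_v^+,\Delta_v^-\ge0$. Define the *loss* of a step $u\to v$ to be $g(v)-g(u)-\omega_v$. A step along an axis loses nothing. A step into a bulk vertex $v$ loses $\Delta_v^+$ if it is vertical and $\Delta_v^-$ if it is horizontal. The weight of a path from the origin to $(k,l)$ is $G$ minus its total loss.

A path that starts horizontally is described by the columns $1\le i_1\le\dots\le i_l\le k$ at which it enters rows $1,\dots,l$. We claim that
$$G-H=\min_{1\le i_1\le\dots\le i_l\le k}\ \sum_{j=1}^l\Delta^+_{(i_j,j)}.\tag{5}$$
The sum is the loss from the vertical steps, so "$\ge$" holds. For equality, take a minimizer with $\sum_j i_j$ as large as possible, and put $i_{l+1}=k$. Suppose that $\Delta_{(i,j)}<0$ for some $j$ and some $i_j<i\le i_{j+1}$. Replacing $i_j$ by $i$ would then give a minimizer with a larger index sum. So the horizontal steps of this path lose nothing, and (5) follows.

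Finally, $\hat\Delta_{v^*}=\Delta_v$, and $v\mapsto v^*$ permutes the sets $\{(i_j,j):1\le j\le l\}$ that appear in (5). Hence $\hat H=H$. Exchanging the axes gives $\hat V=V$. ∎

For $0<p<1$, identity (4) says that reversal preserves $P_{p,1-p}$. Under this measure $G=A+\hat B$, where $\hat B$ has the law of $B$. Hence
$$E_{p,1-p}\,G=\mu(p):=\frac kp+\frac l{1-p},\qquad \operatorname{Var}_{p,1-p}G\le\frac{2k}{p^2}+\frac{2l}{(1-p)^2}.\tag{6}$$

These two moments suffice to show that optimal paths follow a heavy boundary for a long time.

**Lemma 2.** *Let $0<\eta\le p\le1/2$ and suppose that $\mu(p)\ge(2+2\eta)N$. Then $r:=\lceil\eta^2N\rceil\le k$. Let $S$ be the sum of the first $r$ bottom weights. Let $H'$ be the largest weight of a path from $(r,0)$ to $(k,l)$, not counting its first vertex. Then*
$$P_{p,q}(H\ne S+H')\le C_\eta/N\quad\text{for all }q>0,$$
$$P_{p,q}(G\ne S+H')\le C_\eta/N\quad\text{for all }q\ge1-p,$$
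*where $C_\eta$ depends only on $\eta$.*

Note that $S$ is a Gamma variable independent of $H'$.

*Proof.* Since $l/(1-p)\le2N$, we have $k\ge2\eta pN\ge\eta^2N$. So $r\le k$.

First let $q=1-p$. By (6), $G-S$ has mean at least $(2+\eta)N-1/\eta$ and variance at most $C_\eta N$. Since $q\ge1/2$, the variable $V$ is stochastically smaller than $G$ under $P_{1/2,1/2}$, which by (6) has mean $2N$ and variance at most $8N$. By Chebyshev's inequality,
$$V<(2+\eta/2)N<G-S$$
with probability at least $1-C_\eta/N$.

A path that avoids $(r,0)$ collects at most $S$ from the bottom weights and at most $V$ from the others. So on this event the optimal path visits $(r,0)$, and $G=H=S+H'$.

For other $q$, rescale the left weights. This does not change $H$, $S$ or $H'$. If $q\ge1-p$, it does not increase $V$, so it also preserves the equality $G=H$. ∎

## 3. Tail estimates with the correct prefactors

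Set
$$\lambda=\sqrt{\frac\delta{4+\delta}},\qquad z=\frac{1-\lambda}2,\qquad w=\frac{1+\lambda}2,\qquad\rho=\frac wz.$$
Then $z+w=1$ and $1/z+1/w=4+\delta$.

**Proposition 3.** *For all $k,l\ge1$ and $y\in\mathbb R$, with $N=k+l$,*
$$\mathbb E\,e^{\lambda T_{k,l}}\le\frac{C\rho^N}{\sqrt N}\,e^{-c(k-l)^2/N},\qquad\mathbb P(T_{k,l}\ge y)\le\frac{C\rho^N}{N}\,e^{-\lambda y}.$$

*Proof.* Put $u=(k-l)/N$ and $\theta=\varepsilon u$, where $\varepsilon\in(0,z/2]$ is chosen below. Apply Lemma 1 with
$$a=w+\theta,\qquad b=w-\theta,\qquad p:=1-b=z+\theta,\qquad q:=1-a=z-\theta.$$
Since $a+b-1=\lambda$, it gives, for measurable $f\ge0$,
$$E_{a,b}\big[e^{\lambda G}f(H,V)\big]=Z\,E_{p,q}f(H,V),\qquad Z=(a/p)^k(b/q)^l.$$
By Taylor's formula,
$$\log Z\le N\Big(\log\rho-\big(\tfrac1z-\tfrac1w\big)\varepsilon u^2+C\varepsilon^2u^2\Big).$$
Since $z<w$, we can fix $\varepsilon=\varepsilon(\delta)$ so small that
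$$Z\le\rho^Ne^{-2cNu^2}.\tag{7}$$

By (3), $T_{k,l}\le G-|H-V|$. Also, on the event $\{T_{k,l}\ge y\}$ both $H$ and $V$ lie in $[y,G]$, so $y\le G-\frac12|H-y|-\frac12|V-y|$. Therefore
$$\mathbb E\,e^{\lambda T_{k,l}}\le Z\,E_{p,q}\,e^{-\lambda|H-V|},\qquad e^{\lambda y}\,\mathbb P(T_{k,l}\ge y)\le Z\,E_{p,q}\,e^{-\frac\lambda2|H-y|-\frac\lambda2|V-y|}.\tag{8}$$

Both $p$ and $\mu(p)/N=\frac{1+u}{2p}+\frac{1-u}{2(1-p)}$ are continuous functions of $u$ alone. At $u=0$ they equal $z\in(0,1/2)$ and $2+\delta/2$. So there are $\eta,u_0>0$, depending only on $\delta$, such that Lemma 2 applies whenever $|u|\le u_0$. It then also applies with the axes exchanged, which replaces $u$ by $-u$ and $p$ by $q$.

Thus for $|u|\le u_0$, outside an event of $P_{p,q}$-probability $C/N$,
$$H=S+H',\qquad V=\tilde S+V',$$
where $\tilde S,V'$ are the analogues of $S,H'$ for the left boundary. The variables $S$ and $\tilde S$ and the pair $(H',V')$ involve disjoint sets of weights, so they are independent. Both $S$ and $\tilde S$ have densities at most $C/\sqrt N$. Integrating over $S$ and $\tilde S$ first, and adding $C/N$ for the exceptional event, bounds the two $E_{p,q}$-expectations in (8) by $C/\sqrt N$ and $C/N$. With (7), this proves the proposition for $|u|\le u_0$.

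For $|u|>u_0$, bound both expectations by $1$ and use (7) together with $e^{-cNu^2}\le C/N$. ∎

**Proposition 4.** *For all large $n$, we have $\mathbb P(\mathcal U)\ge c\,\rho^{2n}e^{-\lambda x}/n$.*

*Proof.* Take $k=l=n-1$. Separating off the weight of the starting vertex, $T_{n,n}$ has the law of $G$ under $P_{1,1}$ plus an independent $\mathrm{Exp}(1)$ variable. So Lemma 1 with $a=b=1$ gives
$$\mathbb P(\mathcal U)\ge E_{1,1}\big[e^{G-x};\,G\le x\big]=e^{-x}M_{0,0}(G\le x).$$

Given the bulk weights, let $\alpha$ be the Lebesgue volume of the set of bottom weights for which $H\le x$. Let $\beta$ be the volume of the set of left weights for which $V\le x$. Both are at most $x^k$ and are nonincreasing in the bulk weights. By symmetry they have the same mean over the $\mathrm{Exp}(1)$ bulk weights. Harris's inequality gives
$$M_{0,0}(G\le x)=\mathbb E[\alpha\beta]\ge(\mathbb E\alpha)^2.$$
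Since $H$ does not involve the left weights, $\mathbb E\alpha=w^kM_{0,w}(H\le x)$. Using $H\le G$ and then Lemma 1 with $(a,b)=(0,w)$, we get
$$\mathbb E\alpha\ge w^kM_{0,w}(G\le x)=\rho^kE_{z,1}\big[e^{zG};\,G\le x\big]\ge\rho^ke^{z(x-1)}P_{z,1}(x-1\le G\le x).$$
Since $2z-1=-\lambda$, it remains to prove that
$$P_{z,1}(x-1\le G\le x)\ge c/\sqrt n.\tag{9}$$

Here $\mu(z)=(2+\delta/2)N=x-(4+\delta)$, so Lemma 2 applies with $p=z$ and $\eta=\min(z,\delta/4)$. Under $P_{z,w}$ it gives $H'=G-S$ with probability at least $1-C/n$. By (6), $G-S$ has mean $x-r/z+O(1)$ and variance $O(n)$. By Chebyshev's inequality there is $K=K(\delta)$ such that, for large $n$,
$$|x-H'-r/z|\le K\sqrt n$$
with probability at least $1/2$.

The variable $S$ is independent of $H'$, and its density is at least $c/\sqrt n$ within $K\sqrt n+1$ of $r/z$. Hence $S+H'\in[x-1,x]$ with probability at least $c/\sqrt n$. This event does not involve the left weights, so it has the same probability under $P_{z,1}$. Finally, $P_{z,1}(G\ne S+H')\le C/n$ by Lemma 2. This proves (9) for large $n$. ∎

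## 4. Proof of the theorem

**The local bound (1).** Fix $0\le s<t\le n-1$. Possible values $X_s=d'$ and $X_t-X_s=d$ determine the two vertices $\Gamma(s)$ and $\Gamma(t)$. A path through these vertices crosses three rectangles from corner to corner. Their sizes $k_i\times l_i$, with $N_i=k_i+l_i$, satisfy
$$N_1=s+2,\quad N_2=t-s+2,\quad N_3=2n-t>n,\qquad k_1-l_1=d',\quad k_2-l_2=d.$$

Consecutive rectangles share one vertex. When computing the passage times across the second and third rectangles, use a fresh $\mathrm{Exp}(1)$ weight at the starting vertex. This gives independent variables $T^{(i)}$, distributed as $T_{k_i,l_i}$, whose sum is at least the weight of every path through the two vertices.

Condition on $T^{(1)}$ and $T^{(2)}$ and apply the tail bound of Proposition 3 to $T^{(3)}$. Then use its moment bound, the identity $N_1+N_2+N_3=2n+4$, and Proposition 4:
$$\begin{aligned}
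\mathbb P(X_s=d',\,X_t-X_s=d,\ \mathcal U)
&\le\mathbb P\big(T^{(3)}\ge x-T^{(1)}-T^{(2)}\big)\\
&\le\frac{C\rho^{N_3}e^{-\lambda x}}{n}\;\mathbb E\,e^{\lambda T^{(1)}}\;\mathbb E\,e^{\lambda T^{(2)}}\\
&\le C\,\mathbb P(\mathcal U)\,\frac{e^{-c(d')^2/N_1}}{\sqrt{N_1}}\cdot\frac{e^{-cd^2/N_2}}{\sqrt{N_2}}.
\end{aligned}$$
The sum over $d'\in\mathbb Z$ of the first fraction in the last line is at most $C$. Since $t-s\le N_2\le3(t-s)$, this proves (1).

**The first bound in (2).** If $h\sqrt n<1$, the event is empty, because $D_n\ge|X_1|=1$. Otherwise apply (1) with $s=0$ and $t=n-1$, recalling that $X_0=0$. Summing over the at most $3h\sqrt n$ integers $d$ with $|d|\le h\sqrt n$ gives the bound $Ch$.

**The second bound in (2).** We may assume $h\ge1$. Rotating the square by $180^\circ$ preserves $\mathcal U$ and the law of the weights, so it suffices to bound $\max_{t\le n-1}|X_t|$. Summing (1) over $d$ gives
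$$\mathbb P\big(|X_t-X_s|\ge y\sqrt{t-s}\ \big|\ \mathcal U\big)\le Ce^{-cy^2}\qquad(y\ge0).\tag{10}$$

We finish with the usual dyadic chaining. Let $2^L\le n<2^{L+1}$. For $0\le j\le L$, there are at most $2^{j+1}$ dyadic intervals of length $2^{L-j}$ in $[0,n-1]$. Every interval $[0,t]$ with $t\le n-1$ is a concatenation of such intervals, at most one of each length. Since $\sum_{j\ge0}2^{-j/4}<7$, the inequality $|X_t|\ge h\sqrt n$ forces one of them, of length $2^{L-j}$ say, to carry an increment of absolute value at least
$$\tfrac h7\,2^{-j/4}\sqrt n\ \ge\ \tfrac h7\,2^{j/4}\sqrt{2^{L-j}}.$$
By (10) and a union bound,
$$\mathbb P\Big(\max_{t\le n-1}|X_t|\ge h\sqrt n\ \Big|\ \mathcal U\Big)\le C\sum_{j\ge0}2^{j+1}\exp\big(-ch^22^{j/2}\big)\le Ce^{-ch^2}.$$
This completes the proof. ∎
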